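\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spa}{\operatorname{span}}

\title{Mean Li-Yorke chaos and irregular vectors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bernardes, Bonilla and Peris showed that mean Li-Yorke chaos for a Banach
space operator $T$ amounts to the existence of an absolutely mean irregular
vector, and even of a residual set of such vectors in an
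infinite-dimensional closed invariant subspace. We give a direct proof of
this theorem. It consists of one density argument, in which a vector $z$ is
replaced by one of the two vectors $z \pm kT^nu$, where $u$ is the difference
of a mean Li-Yorke pair. No appeal is made to absolute Ces\`aro boundedness,
to mean sensitivity or to a uniform boundedness theorem. The same argument
gives the whole statement for $C_0$-semigroups.
\end{abstract}


\section{Introduction}

A recurring theme in linear dynamics is that chaos, although defined through
an uncountable family of orbits, can be detected on a single orbit which is
alternately very small and very large. This was established for Li-Yorke
chaos in~\cite{BBMP11,BBMP15}, for distributional chaos in~\cite{BBMP13},
and for mean Li-Yorke chaos by Bernardes, Bonilla and Peris~\cite{BBP}.

\smallskip
The purpose of this note is to simplify the proof of the last of these
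results, \cite[Theorem~5]{BBP}.

\smallskip
The notions involved are the following. For a bounded operator $T$ on a
Banach space $X$, the \emph{means} of a vector $x \in X$ are the numbers
$$
A_N(x) := \frac{1}{N} \sum_{j=1}^N \|T^j x\| \qquad (N \geq 1).
$$

\begin{definition}\label{DefVector}
A vector $x$ with $\liminf_{N} A_N(x) = 0$ is called \emph{absolutely mean
semi-irregular} when $\limsup_{N} A_N(x) > 0$, and \emph{absolutely mean
irregular} when $\limsup_{N} A_N(x) = \infty$.
\end{definition}

\begin{definition}\label{DefChaos}
Two vectors form a \emph{mean Li-Yorke pair} when their difference is
absolutely mean semi-irregular. The operator $T$ is \emph{mean Li-Yorke
chaotic} when $X$ has an uncountable subset in which any two distinct vectors
form such a pair.
\end{definition}

The substance of the theorem is the passage from a positive upper limit to an
infinite one, while the lower limit stays zero. In~\cite{BBP} one restricts
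$T$ to the closed span $Y$ of the orbit of an absolutely mean semi-irregular
vector $u$ and proceeds in four steps. First, by splitting a mean at a
well-chosen time, one refutes \emph{absolute Ces\`aro boundedness}, that is,
an estimate $\sup_N A_N(y) \leq C\|y\|$ on $Y$. Second, a gliding hump
construction produces a vector with unbounded means. Third, such vectors are
shown to be residual. Fourth, a separate category argument deals with the
lower limit.

\smallskip
Jiang and Li~\cite{JL} recovered the characterization within a more general
theory, based on a dichotomy between mean equicontinuity and mean
sensitivity. In that approach the first step becomes a short computation
(see \cite[Proposition~2.3]{Li}), but one still needs a theorem which turns
mean sensitivity into a residual set of vectors with unbounded means, and
then a second residual set for the lower limit. Uniform boundedness theorems
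of this kind for families of operators are proved in \cite[Section~2]{LWZ}
and \cite[Section~3]{Saa}.

\smallskip
The proof below establishes no intermediate property of $T|_Y$. It rests on
the observation that one explicit perturbation, $\pm kT^nu$, does all the
work. Its norm is small for suitable $n$. The upper limit of its means is
proportional to $k$ and independent of $n$. And it keeps us inside the
algebraic span of the orbit of $u$, where the lower limit is automatically
zero. The four steps are thus replaced by the single
estimate~\eqref{Dist}, and the only theorem we quote is Baire's.

\smallskip
Taken separately, the ingredients are known. The subspace $Y$, and the fact
that small means pass from $u$ to the span of its orbit, come
from~\cite{BBP}. The shift invariance~\eqref{Shift} is the computation in
\cite[Proposition~2.3]{Li}. Adding a small vector with large means is the
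usual way to exploit sensitivity, as in \cite[Theorem~2.7]{LWZ}, and the
choice between two signs is borrowed from Sokal's proof of the uniform
boundedness theorem~\cite{Sok}. For ordinary Li-Yorke chaos, irregular vectors
were built from multiples of iterates in~\cite{BBMP11,BBMP15}.

\smallskip
Section~2 sets up the notation and records three one-line facts about means.

\smallskip
Section~3 contains the theorem and its proof. We then read off an absolutely
mean irregular vector in the form of a series, and show by an example that
some use of completeness is unavoidable.

\smallskip
In Section~4 we run the argument for $C_0$-semigroups, including the
assertion about invariant subspaces.


\section{Notation and preliminaries}

The Banach space $X$ may be real or complex, and it need not be separable.
We write $L(X)$ for the algebra of bounded operators on $X$, and
$\N = \{1,2,\ldots\}$. A subset of a Banach space is \emph{residual} if it
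contains a countable intersection of dense open sets. By Baire's theorem,
residual sets are dense.

\smallskip
Let $T \in L(X)$. Each $A_N$ is a continuous seminorm on $X$. We put
$$
m(x) := \limsup_{N \to \infty} A_N(x) \in [0,\infty].
$$
For all $x,z \in X$ and every $S \in L(X)$ commuting with $T$,
\begin{gather}
A_N(Sx) \leq \|S\|\, A_N(x), \label{Comm}\\
m(Tx) = m(x), \label{Shift}\\
\max\{m(z+x),\, m(z-x)\} \geq m(x). \label{Sign}
\end{gather}
Indeed, \eqref{Comm} holds because $T^jSx = ST^jx$. We obtain \eqref{Shift}
and \eqref{Sign} by taking upper limits in
$$
A_N(Tx) = \frac{N+1}{N} A_{N+1}(x) - \frac{\|Tx\|}{N}
\quad \mbox{and} \quad
2A_N(x) \leq A_N(z+x) + A_N(z-x).
$$


\section{Mean Li-Yorke pairs and absolutely mean irregular vectors}

Here is \cite[Theorem~5]{BBP}, with all five of its conditions.

\begin{theorem}\label{Main}
Let $T \in L(X)$. Each of the conditions below implies all the others:
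\begin{itemize}
\item [\rm (i)]   $T$ is mean Li-Yorke chaotic;
\item [\rm (ii)]  some two vectors form a mean Li-Yorke pair;
\item [\rm (iii)] some vector is absolutely mean semi-irregular;
\item [\rm (iv)]  some vector is absolutely mean irregular;
\item [\rm (v)]   there is an infinite-dimensional closed $T$-invariant
      subspace $Y$ whose absolutely mean irregular vectors form a residual
      subset of $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) hold by definition, and
(v) $\Rightarrow$ (iv) by Baire's theorem. For (iv) $\Rightarrow$ (i), take as
uncountable set the line spanned by an absolutely mean irregular vector.

\smallskip
\noindent (iii) $\Rightarrow$ (v): Let $u$ be absolutely mean semi-irregular,
scaled so that $m(u) > 1$. Put
$$
D := \{q(T)u : q \mbox{ a polynomial}\}
\quad \mbox{and} \quad Y := \overline{D}.
$$
Then $Y$ is a closed $T$-invariant subspace, and its set of absolutely mean
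irregular vectors is the intersection of the relatively open sets
$$
G_k := \{y \in Y : A_M(y) < 1/k \mbox{ and } A_N(y) > k
         \mbox{ for some } M,N \geq k\} \qquad (k \in \N).
$$
Given $z \in D$ and $k,n \in \N$, consider the two vectors $z \pm kT^nu$.
Both have the form $q(T)u$, so by~\eqref{Comm} their means have lower limit
$0$. By \eqref{Sign} and~\eqref{Shift}, for one of them the upper limit is at
least $m(kT^nu) = k\,m(u) > k$. That vector lies in $G_k$, whence
\begin{equation}\label{Dist}
\dist(z,G_k) \leq k\,\|T^nu\|.
\end{equation}
Since $\inf_n \|T^nu\| \leq \inf_N A_N(u) = 0$, this distance is $0$. So every
$G_k$ is dense in $Y$, and $\bigcap_k G_k$ is residual in $Y$.

Finally, suppose that $\dim Y < \infty$, so that $Y = D$. Take $n_i \in \N$
with $T^{n_i}u \to 0$. Since $T^{n_i}q(T)u = q(T)T^{n_i}u$, the operators
$T^{n_i}|_Y$ tend to $0$ pointwise, hence in norm. Thus $\|T^n|_Y\| \leq 1$
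for some $n \in \N$, and all orbits in $Y$ are bounded. This is impossible,
because the residual set $\bigcap_k G_k$ is not empty.
\end{proof}

The proof also yields \cite[Theorem~7]{BBP} and the implication
(iv) $\Rightarrow$ (vi) of \cite[Theorem~17]{BBP}.

\begin{corollary}
Every absolutely mean semi-irregular vector is a limit of absolutely mean
irregular vectors. If the vectors of the first kind are dense in $X$, then
those of the second kind are residual in $X$.
\end{corollary}

\begin{proof}
In the proof above, all multiples of $u$ belong to $Y$, in which
$\bigcap_k G_k$ is dense. This gives the first claim. For the second, define
the open sets $G_k$ with $X$ in place of $Y$. Their intersection is the set
of all absolutely mean irregular vectors, and it is dense by the first claim.
\end{proof}

\begin{remark}
Since the perturbations are explicit, an absolutely mean irregular vector can
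be produced without quoting even Baire's theorem. With $u$ and $G_k$ as in
the proof of Theorem~\ref{Main}, there is one of the form
$$
x = \sum_{k=1}^\infty \pm\, k\, T^{n_k}u.
$$
Start from $x_0 := 0$ and $r_0 := 1$. At step $k$, choose $n_k$ with
$k\|T^{n_k}u\| \leq r_{k-1}/2$, then a sign for which
$x_k := x_{k-1} \pm kT^{n_k}u$ lies in $G_k$, and then
$0 < r_k \leq r_{k-1}/2$ such that $G_k$ contains the closed ball of $Y$ with
center $x_k$ and radius $r_k$. The series converges absolutely and
$\|x - x_k\| \leq \sum_{i \geq k} r_i/2 \leq r_k$. Hence $x \in G_k$ for
all~$k$.
\end{remark}

\begin{example}
On an incomplete normed space, (iii) need not imply (iv).

\smallskip
To see this, let $T(x_0,x_1,\ldots) := (2x_1,2x_2,\ldots)$ on $\ell^1$. Fix a
set $I \subset \N$ of lower density zero and positive upper density, and put
$u := \sum_{i \in I} 2^{-i}e_i$. Then
$\|T^ju\| = \sum_{i \geq 0} 2^{-i}\, \mathbf{1}_I(i+j)$, and therefore
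$$
\Big| A_N(u) - \frac{2\card(I \cap [1,N])}{N} \Big|
  \leq \frac{1}{N} \sum_{i \geq 0} i\,2^{-i} = \frac{2}{N}.
$$
So $u$ is absolutely mean semi-irregular and $m(u) \leq 2$. By~\eqref{Comm},
every vector of the $T$-invariant normed space
$\{q(T)u : q \mbox{ a polynomial}\}$ has bounded means.
\end{example}


\section{Absolutely mean irregular vectors for semigroups}

Let $\cT = (T_t)_{t \geq 0}$ be a $C_0$-semigroup on $X$. We use the standard
fact that $\|T_t\|$ is bounded on bounded intervals \cite[Chapter~I]{EN}.
The means
$$
A_b(x) := \frac{1}{b} \int_0^b \|T_tx\|\,dt \qquad (b > 0)
$$
are therefore continuous seminorms. Definitions~\ref{DefVector}
and~\ref{DefChaos}, as well as the definition of $m$, are now read with
$b \to \infty$ in place of $N \to \infty$.

\smallskip
In Section~7 of the preprint version of~\cite{BBP}, the equivalence of
(i)--(iv) is transferred to semigroups by comparing $\cT$ with its individual
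operators, and (v) is left aside. Our argument needs no such comparison and
retains (v).

\begin{theorem}
Theorem~\ref{Main} holds with $\cT$ in place of $T$, the subspace $Y$ in
{\rm (v)} being invariant under every $T_t$.
\end{theorem}

\begin{proof}
Only (iii) $\Rightarrow$ (v) calls for comment. Inequality~\eqref{Sign} is
unchanged, \eqref{Comm} holds whenever $S$ commutes with every $T_t$, and
$m(T_sx) = m(x)$ for $s > 0$ because
$$
b\,A_b(T_sx) = (b+s)\,A_{b+s}(x) - s\,A_s(x).
$$
Take an absolutely mean semi-irregular vector $u$ with $m(u) > 1$. Let
$D := \spa\{T_tu : t \geq 0\}$ and $Y := \overline{D}$, and define $G_k$ as
before, with real $M,N \geq k$. Each vector of $D$ has the form $Su$ with $S$
commuting with the semigroup. Hence, for $z \in D$ and $s \geq 1$, one of the
vectors $z \pm kT_su$ lies in $G_k$. Since $\liminf_b A_b(u) = 0$ forces
$\inf_{s \geq 1} \|T_su\| = 0$, each $G_k$ is dense in $Y$, and
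$\bigcap_k G_k$ is residual in $Y$.

If $Y$ were finite-dimensional, we would find as before some $s \geq 1$ with
$\|T_s|_Y\| \leq 1$. The orbit of each $y \in Y$ would then be bounded by
$\sup_{t \leq s} \|T_t\|\,\|y\|$, contrary to
$\bigcap_k G_k \neq \emptyset$.
\end{proof}


\end{document}
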